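# How much aggregation does consistent ranking require?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchi, Mackey and Jordan showed that common convex surrogates for pairwise ranking are inconsistent. They proposed aggregating $k$ preference judgments in a $U$-statistic, and proved a uniform law of large numbers for $k=o(\sqrt n)$. We sharpen both results. First, for every finite $k$, a Fisher-consistent convex surrogate for ranking $m$ items needs exactly $\binom m2$ prediction coordinates. The lower bound allows any aggregation rule and any decoder, and it holds for acyclic preferences that are low-noise apart from one arbitrarily light edge. Under exact low noise the dimension is $m-1$. Second, we extend the uniform law to the whole range $k\to\infty$, $k=o(n)$, and show that neither requirement can be relaxed. For convex losses we find the worst-case uniform error up to universal constants, for every query distribution and without covering number assumptions.

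## 1. Introduction

In binary classification, minimizing a suitable convex surrogate leads to an optimal decision rule. Ranking from pairwise preferences is less accommodating. Duchi, Mackey and Jordan [4, 5] showed that two standard families of convex losses are inconsistent even under a low-noise condition. Their remedy [5] is to aggregate $k$ judgments on the same query before evaluating the loss. In the limit $k\to\infty$, one score per item then suffices whenever the population's preferences are acyclic. Their main convergence theorem shows that an empirical risk based on $U$-statistics converges uniformly to this limit, provided that $k=o(\sqrt n)$ and the query distribution has polynomial tails.

This leaves two questions about the order $k$. Must it tend to infinity? How quickly may it grow?

Later work on inconsistency concentrated on $k=1$. Calauzènes, Usunier and Gallinari [1] ruled out all convex surrogates that rank by sorting $m$ scores. Ramaswamy and Agarwal [11] allowed arbitrary decoders and placed the necessary dimension between $\binom m2-2$ and $\binom m2$. Both results ask for consistency under all distributions, including cyclic ones.

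Aggregation can defeat lower bounds of this kind. Casalaina-Martin et al. [2] exhibit statistics whose prediction dimension drops to one when the loss sees two observations. Cheng and Duchi [3] give a ranking criterion for which convex score-based surrogates are inconsistent at $k=1$, yet a consistent one exists at a finite $k$.

We show that for the pairwise loss, no finite amount of aggregation saves even one coordinate. This remains true arbitrarily close to the low-noise setting. The argument for $k=1$ uses the fact that the distributions sharing a minimizer contain a large affine set [7, 11]. For $k\ge2$ the corresponding set is cut out by polynomials and may be a single point. We instead follow curves along which the minimal surrogate risk stays on one face of its hypograph, and continue these curves analytically across a decision boundary.

For the second question, we replace $k=o(\sqrt n)$ by $k=o(n)$, remove the tail condition for fixed classes, and prove matching lower bounds. The upper bounds rest on Hoeffding's blocking argument [8]. Finer results for a single $U$-statistic or $U$-process of growing order appear in [9, 15]. Our concern is the ranking risk, which combines batches of random size over infinitely many queries.

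Section 2 describes the setting. Section 3 treats Fisher consistency, Section 4 gives the uniform laws, and Section 5 concludes. Proofs are in the appendices.

## 2. Ranking with aggregation of finite order

There are $m\ge2$ items. A preference judgment $Y$ is the adjacency matrix of a directed acyclic graph on the items, with weights in $[0,1]$. A single comparison $a\succ b$ is the graph with one edge $a\to b$ of weight one. If $Y$ has law $\mu$, the pairwise risk of a ranking $\pi$ is
$$
\ell(\pi,\mu)=\sum_{a\ne b}\mathbb E_\mu[Y_{ab}]\,1(\pi\text{ places }b\text{ above }a).
$$
Put $A=\mathbb E_\mu[Y-Y^\top]$. The *difference graph* has an edge $a\to b$ of weight $A_{ab}$ whenever $A_{ab}>0$. Up to a constant, $\ell(\pi,\mu)$ is the total weight of the edges that $\pi$ reverses. If the graph is acyclic, the optimal rankings are therefore exactly those that respect every edge.

**Definition 1.** A difference graph is *low-noise* [5] if $A_{ac}\ge A_{ab}+A_{bc}$ whenever $A_{ab}>0$ and $A_{bc}>0$. Let $\mathcal P_0$ be the class of laws with such a graph. For $\delta>0$, let $\mathcal P_\delta$ consist of the laws whose difference graph is acyclic and becomes low-noise after deleting at most one edge, whose weight is at most $\delta$ times that of every other edge.

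An *order-$k$ convex surrogate of dimension $d$* consists of:

- a structure function $s(Y_1,\dots,Y_k)$;
- a loss $\varphi(u,s)\in[0,\infty)$, convex in $u$ on a nonempty convex set $\mathcal C\subset\mathbb R^d$;
- a decoder $\psi$ from $\mathcal C$ to rankings.

It is *score-based* if $d=m$ and $\psi$ sorts the coordinates, with a fixed rule for ties. Its conditional risk is
$$
\ell_k(u,\mu)=\mathbb E\,\varphi(u,s(Y_1,\dots,Y_k)),\qquad Y_i\text{ i.i.d. with law }\mu.
$$
We do not assume that $\varphi$ is smooth or that this risk has a minimizer.

**Definition 2.** The surrogate is *Fisher-consistent on $\mathcal P$* if, for each $\mu\in\mathcal P$, the infimum of $\ell_k(\cdot,\mu)$ is finite and every minimizing sequence $u_i$ has $\psi(u_i)$ optimal for $\ell(\cdot,\mu)$ for all large $i$. We write $d_k(\mathcal P)$ for the least dimension of such a surrogate.

This is the usual calibration condition [11], called structure consistency in [5].

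## 3. Fisher consistency at finite order

### 3.1. A general obstruction

Fix $D\ge1$ and $\rho>0$. For $0\le j\le D$, define the following subsets of $\mathbb R^D$:
$$
E_j=\mathbb R^j\times\{0\}^{D-j},\qquad Z_j=(0,\rho)^j\times\{0\}^{D-j}.
$$
Our main tool says that a convex problem in fewer than $D$ variables cannot always determine the sign of the last nonzero coordinate of a $D$-dimensional parameter.

**Proposition 1.** *Let $w$ be a real-analytic map from a neighborhood of $[-\rho,\rho]^D$ to $(0,\infty)^M$. Let $\varphi_1,\dots,\varphi_M:\mathcal C\to[0,\infty)$ be convex, where $\mathcal C\subset\mathbb R^d$ and $d<D$. Then there are $j\in\{1,\dots,D\}$ and $y_0\in Z_{j-1}$ with the following property. Every neighborhood of $y_0$ in $E_j$ contains points $x^+,x^-$ with $x_j^+>0>x_j^-$ such that*
$$
\sum_z w_z(x^+)\varphi_z\qquad\text{and}\qquad\sum_z w_z(x^-)\varphi_z
$$
*have a common minimizing sequence.*

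In our applications $z$ is a $k$-tuple of judgments and $w_z(x)$ is its probability, a polynomial in $x$. The degree of the polynomial plays no role, which is why the bounds below do not depend on $k$.

### 3.2. The exact dimension for ranking

**Theorem 1.** *Let $m\ge2$, $1\le k<\infty$ and $\delta>0$. For every class $\mathcal P\supset\mathcal P_\delta$,*
$$
d_k(\mathcal P)=\binom m2,\qquad\text{whereas}\qquad d_k(\mathcal P_0)=m-1.
$$
*Both lower bounds hold even if every judgment is a single comparison.*

In particular, the dimension is $\binom m2$ on the class of acyclic preferences. The lower bounds are the new part of the theorem. The upper bounds use known surrogates: least squares on the pairwise differences [11, 12], and a quadratic form of the value-regularized linear loss of [4].

The second of these surrogates shows that the low-noise inconsistency theorems of [5] cannot extend to all convex losses. By Theorem 1, the extension becomes true for $m\ge4$ once a single light edge is allowed, and it is then true at every finite order.

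**Corollary 1.** *Fix $k<\infty$ and $\delta>0$. A score-based order-$k$ convex surrogate that is Fisher-consistent on $\mathcal P_\delta$ exists if and only if $m\le3$. The same holds for the class of all acyclic preferences.*

Proposition 1 also applies outside ranking, with Definition 2 read for a general target loss.

**Corollary 2.** *Consider any loss with finitely many labels and decisions, and any label distribution $\mu$. Restrict the loss vectors of the decisions optimal at $\mu$ to the support of $\mu$, and let $r$ be their affine dimension. For every finite $k$, an order-$k$ convex surrogate that is Fisher-consistent for all distributions has dimension at least $r$.*

For $k=1$ this is the feasible subspace bound of [11]. Thus every lower bound derived from that result survives finite aggregation, including the recent ones for the $F_1$ and Jaccard losses [17, 18].

### 3.3. Recovering consistency

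The hypothesis that the order is bounded cannot be weakened.

**Proposition 2.** *Suppose the loss sees $Y_1,\dots,Y_K$, where $K$ is a positive integer-valued random variable, independent of the judgments, with a known law of unbounded support. Then there is a score-based convex surrogate that is Fisher-consistent for all distributions. There is also one of dimension $1$.*

The construction uses randomized telescoping, as in Rhee and Glynn [13]. It moves the combinatorial search into the structure function, so it makes no claim of computational efficiency.

It also matters that $\mathcal P_\delta$ allows tied pairs, as do the low-noise and acyclic conditions of [5]. Suppose instead that the graph is acyclic and all $A_{ab}$ with $a\ne b$ are nonzero. For a uniformly random set $S$ of pairs, the sign of $\prod_{(a,b)\in S}A_{ab}$ distinguishes two given rankings with probability $1/2$. By a union bound, some $\lceil2\log_2m!\rceil$ such products identify the ranking. Each has an unbiased estimator of order $\binom m2$, so least squares is consistent in dimension $O(m\log m)$ on this smaller class.

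## 4. Uniform laws and the admissible orders

Let $(Q_i,Y_i)_{i\le n}$ be i.i.d., with queries in a countable set and $p_q=\mathbb P(Q=q)$. In this section the judgments may take values in any space, and $s$ is defined on tuples of every length. It need not be symmetric.

Let $\hat n_q$ count the occurrences of $q$, and put $\hat p_q=\hat n_q/n$. With $k'=k\wedge\hat n_q$, let $U_q(\alpha)$ be the average of $\varphi(\alpha,s(Y_{i_1},\dots,Y_{i_{k'}}))$ over all indices $i_1<\dots<i_{k'}$ belonging to query $q$. Write $\ell_{q,k}(\alpha)$ for the order-$k$ conditional risk given $q$. The empirical risk of [5] and its order-$k$ population version are
$$
\widehat R_{n,k}(f)=\sum_q\hat p_qU_q(f(q)),\qquad R_k(f)=\sum_qp_q\ell_{q,k}(f(q)).
$$
Define
$$
\Delta_{n,k}(\mathcal F)=\mathbb E\sup_{f\in\mathcal F}|\widehat R_{n,k}(f)-R_k(f)|,\qquad
\Psi(t)=\sum_q\min\{p_q,\sqrt{p_qt}\}.
$$
We consider two alternative assumptions. The first is the one used in [5].

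**Assumption A.** The class $\mathcal F$ lies in a normed space and has finite covering numbers $N(\varepsilon)$, with centers in $\mathcal F$. For all $q$ and $s$, the map $f\mapsto\varphi(f(q),s)$ is $\Lambda$-Lipschitz on $\mathcal F$ with values in $[0,B]$.

**Assumption B.** The class $\mathcal F$ consists of *all* functions from queries to $\mathcal A$, the unit ball of some norm on $\mathbb R^d$. Each $\varphi(\cdot,s)$ is convex on $2\mathcal A$ with values in $[0,B]$.

**Theorem 2.** *There are universal constants $c,C>0$ such that the following hold for every query distribution and all $n,k\ge1$.*

*(a) Under Assumption A, for every $\varepsilon>0$,*
$$
\Delta_{n,k}(\mathcal F)\le2\Lambda\varepsilon+B\sum_q\min\Big\{p_q,\frac kn\Big\}+2B\sqrt{\frac{k\log(2N(\varepsilon))}{n}}.
$$

*(b) Under Assumption B, $\Delta_{n,k}(\mathcal F)\le CB\,\Psi(dk/n)$.*

*(c) For every $d$ and $B$ there is a problem satisfying Assumption B, not depending on $n$ or $k$, for which*
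$$
\Delta_{n,k}(\mathcal F)\ge cB\,\Psi(dk/n).
$$
*In this problem $s$ is symmetric, the law of $s(Y_1,\dots,Y_k)$ does not depend on $k$, and $\mathcal A$ is a cube. The bound holds already for the functions with values at its vertices.*

With $J$ equally likely queries, part (c) gives a class of $N=2^{dJ}$ functions whose error is at least $cB\min\{1,\sqrt{k\log_2N/n}\}$. The last term in (a) therefore has the correct order as well.

Now suppose, as in [5], that $\varphi$ is continuous in $s$ and that the law of $s(Y_1,\dots,Y_k)$ given $q$ converges weakly to some $\mu_q$. Let $R_\varphi(f)=\sum_qp_q\int\varphi(f(q),s)\,d\mu_q(s)$. The desired uniform law is
$$
\sup_{f\in\mathcal F_n}|\widehat R_{n,k_n}(f)-R_\varphi(f)|\xrightarrow{p}0.\tag{1}
$$

Theorem 4 of [5] proves (1) under Assumption A, with constants $B_n,\Lambda_n,N_n$, when $p_q=O(q^{-1-\beta})$. It requires one of two bias conditions, each of which implies
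$$
\sup_{f\in\mathcal F_n}|R_{k_n}(f)-R_\varphi(f)|\to0.\tag{2}
$$
Taking $N_n\ge2$ throughout, it also requires, for every $\varepsilon>0$,
$$
k_nB_n^{(1+\beta)/\beta}=o(n),\qquad k_n^2B_n^2\log N_n(\varepsilon/\Lambda_n)=o(n).\tag{3}
$$

**Corollary 3.** *(a) In that theorem, $k_n^2$ in (3) may be replaced by $k_n$, and (2) suffices as the bias condition.*

*(b) Let $\mathcal F_n=\mathcal F$ satisfy Assumption A or B. For every query distribution, (1) holds whenever*
$$
k_n\to\infty\qquad\text{and}\qquad k_n=o(n).
$$
*If a sequence $k_n$ violates either requirement, then for every query distribution (1) fails for some problem satisfying Assumption B.*

Theorem 2 also gives the exact condition when the bound $B_n\ge1$ grows. Suppose $p_q\asymp q^{-1-\beta}$. Splitting the sum at $q=t^{-1/(1+\beta)}$ shows that, as $t\to0$,
$$
\Psi(t)\asymp
\begin{cases}
t^{\beta/(1+\beta)},&\beta<1,\\
\sqrt t\,\log(1/t),&\beta=1,\\
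\sqrt t,&\beta>1.
\end{cases}
$$
For fixed $d$ and $\beta\ne1$, the worst-case value of $\Delta_{n,k_n}$ under Assumption B thus tends to zero if and only if $k_nB_n^{\max\{2,(1+\beta)/\beta\}}=o(n)$. When $\beta<1$, the first condition in (3) is sharp and the second is unnecessary.

## 5. Conclusions

The order of aggregation is constrained from both sides. With fewer than $\binom m2$ prediction coordinates, it must be unbounded if a convex surrogate is to be consistent for acyclic preferences. For the uniform law to hold for general structure functions, it must be $o(n)$, and every diverging order that is $o(n)$ works for a fixed class.

Theorem 1 concerns exact consistency. We have not determined how small the worst-case excess risk of an order-$k$ score-based surrogate can be as a function of $k$.

## Appendix A. Proof of Proposition 1

We use standard facts on convex functions and faces [14]. We also use the following existence theorem for differential inclusions [6, §7].

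> Let $\Phi$ be a set-valued map with closed graph on the closed ball of radius $R$ about $x_0$ in a Euclidean space. Suppose its values are nonempty convex subsets of the unit ball. Then there is a $1$-Lipschitz path on $[0,R]$ with $x(0)=x_0$ and $\dot x(t)\in\Phi(x(t))$ for almost every $t$.

The proof descends through the faces of an orthant, in the spirit of Rabin's lower bound for verifying simultaneous positivity [10].

### A.1. Faces and flat directions

For $v\in(0,\infty)^M$, put
$$
H(v)=\inf_{u\in\mathcal C}\sum_zv_z\varphi_z(u).
$$
This function is finite, nonnegative and concave, hence locally Lipschitz. Let $I=(-\rho,\rho)^D$. Choose a compact box $\mathcal B\subset(0,\infty)^M$ whose interior contains $w(\bar I)$, and set
$$
\mathcal H=\{(v,t):v\in\mathcal B,\ -1\le t\le H(v)\},\qquad \gamma(x)=(w(x),H(w(x))).
$$
Let $F(x)$ be the unique face of the convex set $\mathcal H$ whose relative interior contains $\gamma(x)$. Write $x\sim x'$ if $F(x)=F(x')$.

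The face $F(x)$ lies in the graph of $H$. Otherwise $\gamma(x)$ would be a proper convex combination involving a point strictly below the graph, contradicting concavity. Hence $H$ is affine on the projection of $F(x)$ to $\mathbb R^M$.

It follows that if $x\sim x'$, the two associated objectives have a common minimizing sequence. Indeed, along a minimizing sequence for the weights $(w(x)+w(x'))/2$, their two nonnegative excess values have a sum tending to zero. It therefore suffices to find $x^+\sim x^-$ as in the proposition.

Write $w'(x)$ for the Jacobian. Let $\Xi(x)$ be the set of $\xi\in\mathbb R^D$ such that $\|\xi\|\le1$, both points $w(x)\pm w'(x)\xi$ lie in $\mathcal B$, and
$$
H(w(x)+w'(x)\xi)+H(w(x)-w'(x)\xi)\ge2H(w(x)).\tag{4}
$$
By concavity, (4) says that $H$ is affine on the segment joining these two points. The sets $\Xi(x)$ are convex and symmetric, and $\Xi$ has closed graph.

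Let $V(x)$ be the linear space parallel to the projection of $F(x)$. We need two facts.

- **(F1)** We have $w'(x)\xi\in V(x)$ if and only if some positive multiple of $\xi$ belongs to $\Xi(x)$.
- **(F2)** For $x'$ sufficiently close to $x$, we have $x'\sim x$ if and only if $w(x')-w(x)\in V(x)$.

Both follow because $w(x)$ is in the relative interior of the projection of $F(x)$, and any segment in $\mathcal H$ with midpoint $\gamma(x)$ lies in $F(x)$.

The first lemma is the subgradient argument of [7, 11], applied to the tangent space of $w$. It is the only place where $d<D$ is used.

**Lemma 1.** *There is $c_0>0$ such that $\Xi(x)$ contains a vector of norm $c_0$ for every $x\in I$.*

*Proof.* Choose $c_0\le1$ so that $w(x)\pm w'(x)\xi\in\mathcal B$ whenever $x\in I$ and $\|\xi\|\le c_0$. Passing to the affine hull, assume that $\mathcal C$ has nonempty interior. Let $\mathcal C_i$ be nonempty compact convex sets increasing to that interior, and define $H_i$ as $H$ with $\mathcal C_i$ in place of $\mathcal C$. A finite convex function has the same infimum on $\mathcal C$ as on its interior. Thus $H_i\downarrow H$, uniformly on $\mathcal B$ by Dini's theorem.

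Fix $x$, put $v=w(x)$, and let $u$ attain $H_i(v)$. There are subgradients $g_z\in\partial\varphi_z(u)$ and a vector $\nu$ in the normal cone of $\mathcal C_i$ at $u$ with $\sum_zv_zg_z+\nu=0$. Let $\Gamma$ be the matrix with columns $g_z+\nu/\|v\|_1$. Then $\Gamma v=0$, and $u$ attains $H_i(\tilde v)$ for every positive $\tilde v$ with $\Gamma\tilde v=0$.

The matrix $\Gamma w'(x)$ has at most $d<D$ rows, so its kernel contains a vector $\xi_i$ of norm $c_0$. This vector satisfies (4) with $H_i$ in place of $H$. Any limit point of $(\xi_i)$ belongs to $\Xi(x)$. ∎

**Lemma 2.** *If a Lipschitz path in $I$ satisfies $\dot x(t)\in\Xi(x(t))$ for almost every $t\in[0,T]$, then $x(t)\sim x(0)$ for all $t\in[0,T]$.*

*Proof.* The path $g(t)=\gamma(x(t))$ is Lipschitz. Fix a time at which $\dot x\in\Xi(x)$, and put $v=w(x)$ and $\eta=w'(x)\dot x$. The function $h\mapsto H(v+h\eta)$ is affine on $[-1,1]$, say with slope $a$. Since $H$ is locally Lipschitz,
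$$
H(w(x(t+h)))=H(v+h\eta+o(h))=H(v)+ha+o(h).
$$
Hence $\dot g=(\eta,a)$, and $g\pm\dot g\in\mathcal H$ almost everywhere.

Let $F$ be the smallest face of $\mathcal H$ containing the whole path $g$. Because $F$ is a face, $g\pm\dot g\in F$ almost everywhere. Suppose that $g(t_0)$ is not in the relative interior of $F$. Then some affine function $\lambda$ is nonnegative on $F$, vanishes at $g(t_0)$, and does not vanish on all of $F$. From $\lambda(g\pm\dot g)\ge0$ we obtain
$$
|(\lambda\circ g)'|\le\lambda\circ g\qquad\text{almost everywhere}.
$$
Gronwall's inequality, applied in both time directions, gives $\lambda\circ g\equiv0$. The path then lies in the smaller face $F\cap\{\lambda=0\}$, a contradiction. So $F(x(t))=F$ for all $t$. ∎

### A.2. Crossing a coordinate hyperplane

**Step 1: finding paths on one side.** Let $(\mathrm S_j)$ be the statement that $\Xi(x)\cap E_j$ contains a vector of norm $c_0$ for every $x\in Z_j$. Lemma 1 gives $(\mathrm S_D)$, while $(\mathrm S_0)$ is false. Choose $j$ such that $(\mathrm S_j)$ holds and $(\mathrm S_{j-1})$ fails, say at $y_*\in Z_{j-1}$.

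There are $\kappa>0$ and an open ball $O$ about $y_*$ in $E_j$ such that
$$
x\in O,\quad\xi\in\Xi(x)\cap E_j,\quad\|\xi\|=c_0\qquad\Longrightarrow\qquad|\xi_j|\ge\kappa.
$$
Otherwise, the closed graph property would give a vector of norm $c_0$ in $\Xi(y_*)\cap E_{j-1}$. Shrink $O$ so that $O\subset I$ and the first $j-1$ coordinates are positive on $O$.

For $x\in O$ with $x_j\ge0$, put
$$
\Phi(x)=\{\xi\in\Xi(x)\cap E_j:\xi_j=\kappa\}.
$$
When $x_j>0$, this set is nonempty by $(\mathrm S_j)$, symmetry and convexity. When $x_j=0$, it is nonempty by taking limits. Extend $\Phi$ to $x_j<0$ by replacing $x_j$ with zero. The extended map has closed graph and convex values.

A solution of $\dot x\in\Phi(x)$ started in $O_0:=O\cap E_{j-1}$ has $x_j(t)=\kappa t\ge0$, so Lemma 2 applies to it. We conclude that
$$
\text{every }y\in O_0\text{ is a limit of points }x\in E_j\text{ with }x_j>0\text{ and }x\sim y.\tag{5}
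$$

**Step 2: choosing a regular base point.** For integers $r\ge0$ and $l\ge1$, let $C_{r,l}$ be the set of $y\in O_0$ for which $\Xi(y)$ contains the centered ball of radius $1/l$ in some $r$-dimensional subspace $S_y\subset E_{j-1}$. These sets are closed in $O_0$, by the closed graph property and compactness of the Grassmannian. Also $C_{0,l}=O_0$, and $C_{r,l}$ is empty for $r\ge j$.

Take the largest $r$ for which some $C_{r,l}$ has nonempty interior in $O_0$, and fix such an $l$. By Baire's theorem, this interior contains a point $y_0$ outside $\bigcup_{l'}C_{r+1,l'}$. By (F1), the convex symmetric set $\Xi(y_0)\cap E_{j-1}$ spans
$$
T=\{\xi\in E_{j-1}:w'(y_0)\xi\in V(y_0)\},
$$
and so contains a centered ball of $T$. Hence $\dim T=r$.

As $y\to y_0$ in $E_{j-1}$, every limit of the subspaces $S_y$ is contained in $T$, and so equals $T$. Let $P$ be the orthogonal projection onto $T$. For $y$ in a fixed neighborhood of $y_0$, we then have $\|P\xi\|\ge\|\xi\|/2$ on $S_y$. Consequently, for every $\tau\in T$ of norm $1/(2l)$, the map
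$$
y\mapsto\{\xi\in\Xi(y)\cap E_{j-1}:P\xi=\tau\}
$$
has nonempty convex values and closed graph on that neighborhood.

Given a small nonzero $\theta\in T$, take $\tau=\theta/(2l\|\theta\|)$ and follow this inclusion from $y_0$ for time $2l\|\theta\|$. By Lemma 2, for every sufficiently small $\theta\in T$ there is a point $y(\theta)\in E_{j-1}$ with
$$
y(\theta)\sim y_0,\qquad P(y(\theta)-y_0)=\theta,\qquad\|y(\theta)-y_0\|\le2l\|\theta\|.\tag{6}
$$
For $\theta=0$, and in particular when $r=0$, take $y(0)=y_0$.

**Step 3: analytic continuation.** For $x\in E_j$, let $G(x)$ be the orthogonal projection of $w(x)-w(y_0)$ onto $V(y_0)^\perp$. By (F2), near $y_0$ we have $G(x)=0$ if and only if $x\sim y_0$.

Let $W$ be the orthogonal complement of $T$ in $E_{j-1}$. The derivative $G'(y_0)$ is injective on $W$, so there is a linear map $J:\mathbb R^M\to W$ such that $JG'(y_0)$ is the identity on $W$. By the analytic implicit function theorem, the zeros of $JG$ near $y_0$ are exactly the points
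$$
X(\theta,t)=y_0+\theta+te_j+\chi(\theta,t),\qquad(\theta,t)\in T\times\mathbb R\text{ small},
$$
where $\chi$ is analytic, takes values in $W$, and vanishes at the origin.

Put $g=G\circ X$. For small $\theta$, (6) forces $y(\theta)=X(\theta,0)$. Now apply (5) at $y(\theta)$. The approximating points are equivalent to $y_0$, so they are zeros of $G$ and have the form $X(\theta',t')$ with $t'>0$. Thus *every* small $(\theta,0)$ is a limit of zeros of $g$ with $t'>0$.

Suppose that $g$ does not vanish identically near the origin. Its power series then gives $g(\theta,t)=t^ah(\theta,t)$, where $a\ge0$, the map $h$ is analytic, and $h(\cdot,0)$ does not vanish identically near zero. Zeros of $g$ with $t>0$ are zeros of $h$. By continuity, $h(\theta,0)=0$ for all small $\theta$, a contradiction.

Therefore $X(0,t)\sim y_0$ for all small $t$ of either sign. The $j$th coordinate of $X(0,t)$ is $t$, so the points $x^\pm=X(0,\pm t)$ prove the proposition. ∎

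## Appendix B. Remaining proofs for Section 3

### B.1. Proof of Theorem 1

*Lower bound on $\mathcal P_\delta$.* Let $D=\binom m2$. List the pairs $(a_i,b_i)$ with $a_i<b_i$ in nonincreasing order of their length $b_i-a_i$. For $x\in\mathbb R^D$, put
$$
c_i(x)=\sum_{l\ge i}2^{l-i}x_l,\qquad
\mu_x(a_i\succ b_i)=\frac{1+c_i(x)}{2D},\qquad
\mu_x(b_i\succ a_i)=\frac{1-c_i(x)}{2D}.\tag{7}
$$
With $\rho=2^{-D-1}$, these probabilities are positive near $[-\rho,\rho]^D$, and $A_{a_ib_i}=c_i(x)/D$.

Consider an order-$k$ surrogate of dimension $d<D$. For each $k$-tuple $z$ of single comparisons, set
$$
w_z(x)=\prod_{i\le k}\mu_x(z_i),\qquad\varphi_z=\varphi(\cdot,s(z)).
$$
Then $\ell_k(\cdot,\mu_x)=\sum_zw_z(x)\varphi_z$. Take $j$ and $y_0$ from Proposition 1.

We claim that $\mu_x\in\mathcal P_\delta$ for all $x\in E_j$ close enough to $y_0$. For such $x$, we have $c_i=0$ for $i>j$ and $c_j=x_j$. For $i<j$,
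$$
c_i>0,\qquad c_i=x_i+2c_{i+1}>2c_{i+1},\qquad|c_j|\le\delta c_i.
$$
First delete the edge on the $j$th pair. If $a\to b$ and $b\to c$ are remaining edges, then $(a,c)$ is longer than both and precedes both in the list. Its weight is at least twice each of their weights, hence at least their sum. The remaining graph is therefore low-noise.

All remaining edges point from smaller to larger indices, so there is no path from $b_j$ to $a_j$. A path from $a_j$ to $b_j$ would use pairs shorter than $(a_j,b_j)$, and those carry no edge. Restoring the $j$th edge in either direction thus leaves the graph acyclic. This proves the claim.

Proposition 1 now gives $\mu_{x^+},\mu_{x^-}\in\mathcal P_\delta$ whose surrogate risks have a common minimizing sequence. Every optimal ranking for the first law places $a_j$ above $b_j$, and every optimal ranking for the second does the opposite. No decoder is consistent for both.

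*Lower bound on $\mathcal P_0$.* Take $x\in\mathbb R^{m-1}$ small, and use the laws in (7) with $c_i$ replaced by $x_{a_i}+\dots+x_{b_i-1}$. Then $A_{ac}=A_{ab}+A_{bc}$ for all triples, so every $\mu_x$ is low-noise and acyclic. The sign of $x_j$ determines the optimal order of items $j$ and $j+1$. Proposition 1, with parameter dimension $m-1$, rules out $d<m-1$.

*Upper bounds.* Both surrogates use only $Y_1$. For arbitrary laws, take
$$
\varphi(u,Y)=\sum_{a<b}(u_{ab}-Y_{ab}+Y_{ba})^2,
$$
and decode by minimizing $\sum_{a<b}u_{ab}1(\pi\text{ places }b\text{ above }a)$. Minimizing sequences converge to $(A_{ab})_{a<b}$. Since there are finitely many rankings, the decoded ranking is eventually optimal.

On $\mathcal P_0$, take $\varphi(u,Y)=\|u-(Y-Y^\top)\mathbf1\|^2$ on the $(m-1)$-dimensional space $\mathbf1^\perp$, and decode by sorting. Minimizing sequences converge to $A\mathbf1$. Suppose $A_{ab}>0$ and $c\notin\{a,b\}$. If $A_{bc}>0$ or $A_{ca}>0$, the low-noise inequality gives $A_{ac}\ge A_{bc}+A_{ab}$. Otherwise $A_{ac}\ge0\ge A_{bc}$. Summing over $c$ gives $(A\mathbf1)_a-(A\mathbf1)_b\ge2A_{ab}>0$, so sorting eventually respects every edge. ∎

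### B.2. Proof of Corollary 1

For $m\ge4$ we have $m<\binom m2$, and Theorem 1 applies. For $m=2$ every law is low-noise.

For $m=3$, identify a skew-symmetric matrix $u$ with the vector $(u_{12},u_{23},u_{31})$. Encode a ranking by setting $u_{ab}=1$ when $a$ is above $b$, and let $\Pi\subset\mathbb R^3$ be the convex hull of the six encodings. Put
$$
\varphi(u,Y)=3-\langle u,Y-Y^\top\rangle+2\operatorname{dist}(u,\Pi),
$$
using the Euclidean structure of $\mathbb R^3$. Since $\|Y-Y^\top\|\le\sqrt3<2$, this convex loss is nonnegative and its risk is coercive. The risk is minimized exactly on the convex hull of the encodings of optimal rankings.

Reparametrize by the linear bijection $\alpha=u\mathbf1+(u_{12}+u_{23}+u_{31})\mathbf1$. At the encoding of a ranking with $a$ above $b$, we have $\alpha_a-\alpha_b\ge2$. For an acyclic law, this inequality therefore holds at every minimizer and for every edge $a\to b$. Sorting is consistent. ∎

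### B.3. Proof of Corollary 2

Let $\Pi$ be the convex hull of the restricted optimal loss vectors. Choose faces $\Pi=F_0\supset F_1\supset\dots\supset F_r$ with $\dim F_i=r-i$, and vectors $\nu_i$ such that $\langle\nu_i,\cdot\rangle$ is minimized over $\Pi$ exactly on $F_i$. The function $\langle\mu,\cdot\rangle$ is constant on $\Pi$. By subtracting a multiple of $\mu$, we may thus assume that the coordinates of each $\nu_i$ sum to zero.

For small $x\in\mathbb R^r$, the law $\mu_x=\mu+\sum_ix_i\nu_i$ has the same support as $\mu$, and its optimal decisions are among those optimal at $\mu$. Let $x\in E_j$ with $x_1,\dots,x_{j-1}>0$. If $x_j>0$, the minimizers of $\langle\mu_x,\cdot\rangle$ over $\Pi$ form $F_j$. If $x_j<0$, every point of $F_{j-1}\setminus F_j$ is strictly better than every point of $F_j$. The two cases share no optimal decision. Proposition 1, with product weights as in B.1, rules out $d<r$. ∎

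### B.4. Proof of Proposition 2

List the rankings as $\pi_1,\dots,\pi_{m!}$, and choose points $v_i$ near which the decoder returns $\pi_i$. For sorting, use score vectors without ties. In dimension one, use $v_i=i$ and decode by the nearest of these points.

Set $T_0=0$. For $l\ge1$, set $T_l=v_i$, where $i$ is the first index whose empirical pairwise risk on $Y_1,\dots,Y_l$ is within $l^{-1/4}$ of the minimum. Let $v_*$ correspond to the first optimal ranking. For large $l$, we have $T_l=v_*$ whenever all empirical risks are within $l^{-1/4}/2$ of their means. Hoeffding's inequality gives $\mathbb P(T_l\ne v_*)\le C_1e^{-c_1\sqrt l}$, with constants depending on $m$ and $\mu$.

With $\omega_l=1/(l(l+1))$, define
$$
\varphi(u;Y_1,\dots,Y_K)=\sum_{l=1}^K\frac{\omega_l}{\mathbb P(K\ge l)}\Big\|u-\frac{T_l-T_{l-1}}{\omega_l}\Big\|^2.
$$
This loss is nonnegative and convex. Its expectation is
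$$
\|u\|^2-2\langle u,v_*\rangle+\sum_l\omega_l^{-1}\,\mathbb E\|T_l-T_{l-1}\|^2,
$$
and the series converges. Every minimizing sequence therefore tends to $v_*$. ∎

## Appendix C. Proofs for Section 4

### C.1. Proof of Theorem 2(a) and (b)

Let $U$ average a kernel over the increasing $k'$-tuples from $l\ge1$ i.i.d. observations, where $k'=k\wedge l$. If the kernel takes values in an interval of length $b$, then
$$
\mathbb E\,e^{\lambda(U-\mathbb EU)}\le\exp\Big(\frac{\lambda^2b^2k}{4l}\Big).\tag{8}
$$
This is Hoeffding's argument [8]. Cut a random permutation of the indices into $\lfloor l/k'\rfloor\ge l/(2k)$ disjoint blocks of size $k'$, and sort each block. The average of the kernel over these blocks has mean $U$ given the data. Given the permutation, it is an average of independent terms. Jensen's inequality and Hoeffding's lemma yield (8).

*(a)* Suppressing the argument $f(q)$, write
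$$
\widehat R_{n,k}-R_k
=\sum_q\hat p_q(U_q-\ell_{q,k\wedge\hat n_q})
+\sum_q(\hat p_q-p_q)\ell_{q,k}
+\sum_q\hat p_q(\ell_{q,k\wedge\hat n_q}-\ell_{q,k}).
$$
Given the queries, the batches are independent. By (8), the conditional moment generating function of the first sum is at most $\exp(\lambda^2B^2k/(4n))$. The second sum is a centered i.i.d. average depending only on the queries, and its moment generating function is at most $\exp(\lambda^2B^2/(8n))$.

Together these two sums are sub-Gaussian with variance proxy $3B^2k/(4n)$. Their expected maximum absolute value over an $\varepsilon$-cover is at most $2B\sqrt{k\log(2N(\varepsilon))/n}$.

Only queries with $\hat n_q<k$ contribute to the third sum. Uniformly in $f$, its absolute value is at most $B\sum_q\min\{\hat p_q,k/n\}$. By Jensen's inequality, the mean of this bound is at most $B\sum_q\min\{p_q,k/n\}$. Passing from the cover to $\mathcal F$ costs $2\Lambda\varepsilon$.

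*(b)* Use the norm with unit ball $\mathcal A$. Any segment in $\mathcal A$ can be prolonged by unit length inside $2\mathcal A$. Monotonicity of slopes then shows that $\varphi(\cdot,s)$ is $B$-Lipschitz on $\mathcal A$.

Condition on the queries, and suppose $\hat n_q=l\ge k$. By (8), the process $U_q-\ell_{q,k}$ has sub-Gaussian increments of scale $CB\|\alpha-\alpha'\|\sqrt{k/l}$, and its value at zero has scale $CB\sqrt{k/l}$. The covering numbers of $\mathcal A$ are at most $(3/\varepsilon)^d$ for $\varepsilon\le1$. Dudley's entropy bound [16, Corollary 2.2.8] gives
$$
\mathbb E\Big[\sup_{\alpha\in\mathcal A}|U_q(\alpha)-\ell_{q,k}(\alpha)|\ \Big|\ \hat n_q=l\Big]\le CB\min\{1,\sqrt{dk/l}\}.
$$
For $1\le l<k$ the same bound is trivial. Hence
$$
\Delta_{n,k}\le CB\sum_q\mathbb E\min\{\hat p_q,\sqrt{\hat p_qdk/n}\}+B\sum_q\mathbb E|\hat p_q-p_q|.
$$
Apply Jensen's inequality to the first sum. For the second, use $\mathbb E|\hat p_q-p_q|\le\min\{2p_q,\sqrt{p_q/n}\}$. ∎

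### C.2. Proof of Theorem 2(c)

Let $Y=(W,Z)$, where $W$ is uniform on $[0,1]$, $Z$ is uniform on $\{\pm e_1,\dots,\pm e_d\}$, and $W,Z,Q$ are independent. Such a judgment approves or rejects one item with confidence $W$. Let $s$ return the $Z$ of the most confident judgment, with ties resolved by a fixed order on the values of $Z$. Its law is uniform for every $k$. Take
$$
\mathcal A=[-B/2,B/2]^d,\qquad\varphi(\alpha,s)=[-\langle\alpha,s\rangle]_+.
$$

Let $\bar S_q$ be the average of $s$ over the tuples defining $U_q$. We have $R_k(-f)=R_k(f)$ and $\varphi(-\alpha,s)-\varphi(\alpha,s)=\langle\alpha,s\rangle$. Choose $f(q)$ to be a vertex of $\mathcal A$ whose signs match those of $\bar S_q$. Comparing $f$ with $-f$ gives
$$
\sup_f|\widehat R_{n,k}(f)-R_k(f)|\ge\frac B4\sum_q\hat p_q\|\bar S_q\|_1.\tag{9}
$$

Condition on $\hat n_q=l\ge1$, put $k'=k\wedge l$, and order the batch by decreasing confidence. Then $\bar S_q=\sum_i\omega_iZ_{(i)}$ with i.i.d. $Z_{(i)}$. Here $(\omega_i)$ is the law of the smallest element of a uniformly random $k'$-subset of $\{1,\dots,l\}$.

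This law satisfies $\omega_i\le k'/l$ and has mean $(l+1)/(k'+1)\le l/k'$. By Markov's inequality, it puts mass at least $1/2$ on $i\le2l/k'$. The Cauchy–Schwarz inequality gives
$$
\sigma^2:=\sum_i\omega_i^2\ge\frac{k'}{8l},\qquad\text{and hence}\qquad\max_i\omega_i\le8\sigma^2.
$$
Each coordinate $X$ of $\bar S_q$ therefore satisfies
$$
\mathbb EX^2=\frac{\sigma^2}d,\qquad\mathbb EX^4\le\frac{3\sigma^4}{d^2}+\frac{64\sigma^6}d.
$$
Hölder's inequality gives $\mathbb E|X|\ge(\mathbb EX^2)^{3/2}(\mathbb EX^4)^{-1/2}$, so
$$
\mathbb E\big[\|\bar S_q\|_1\mid\hat n_q=l\big]\ge\Big(\frac{d\sigma^2}{3+64d\sigma^2}\Big)^{1/2}\ge c\min\{1,\sqrt{dk/l}\}.
$$

Finally, for any function $g$ we have $\mathbb E[\hat p_qg(\hat n_q)]=p_q\,\mathbb Eg(1+V)$, where $V\sim\mathrm{Bin}(n-1,p_q)$. With probability at least $1/2$, we have $1+V\le3\max\{1,np_q\}$. Thus
$$
\mathbb E\big[\hat p_q\|\bar S_q\|_1\big]\ge c'\min\{p_q,\sqrt{p_qdk/n}\}.
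$$
Summing over $q$ in (9) completes the proof. ∎

### C.3. Proof of Corollary 3

*(a)* If $p_q=O(q^{-1-\beta})$, then $\sum_q\min\{p_q,t\}=O(t^{\beta/(1+\beta)})$. Apply Theorem 2(a) at radius $\varepsilon/\Lambda_n$. The weakened form of (3) gives $\limsup_n\Delta_{n,k_n}(\mathcal F_n)\le2\varepsilon$ for every $\varepsilon>0$. Combine this with (2).

*(b)* By dominated convergence, $\Psi(t)$ and $\sum_q\min\{p_q,t\}$ tend to zero with $t$. Hence $k_n=o(n)$ implies $\Delta_{n,k_n}(\mathcal F)\to0$.

For each $q$, weak convergence gives pointwise convergence of $\ell_{q,k}$ as $k\to\infty$. These functions are uniformly Lipschitz on a totally bounded set, namely $\mathcal F$ under Assumption A and $\mathcal A$ under Assumption B. The convergence is therefore uniform. Dominated convergence in $q$ gives (2), and (1) follows.

For the converse, note that the supremum in (1) is bounded, so convergence in probability would imply convergence in mean. If $k_n/n\not\to0$, use the problem of Theorem 2(c). There $R_k=R_\varphi$, and $\Psi(t)\ge\min\{1,\sqrt t\}$.

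If $k_n\not\to\infty$, let the judgments be independent fair signs, let $s$ be their average, and take $\varphi(\alpha,s)=(\alpha_1-s)^2$. Then $R_\varphi(0)=0$, while $\mathbb E\widehat R_{n,k_n}(0)\ge1/k_n$. ∎
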